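\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}

\title{Out-Orientations in Near-Logarithmic Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that orients a fully dynamic graph of arboricity at most $\alpha$ with out-degree $O(\alpha)$ in worst-case update time $O(\log n\log\log n/\log\log\log n)$. The best previous bound was $O(\log^3 n\log\alpha)$, by Chekuri et al.\ (SODA 2024). With other parameters, the same algorithm has out-degree $O(\alpha+\log\log n)$ and worst-case update time $O(\log n)$; in this time, only out-degree $O(\alpha+\log n)$ was known. The algorithm does not need to know $\alpha$, and the arboricity bound only has to hold during the last $m$ updates, where $m$ is the current number of edges.

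For guarantees in terms of the current graph alone we give a second algorithm. It maintains out-degree $(2+\eps)\alpha$ and a $(1+\eps)$-approximate densest subgraph in worst-case time $O(\eps^{-4}\log^2 n\log\alpha)$, improving on $O(\eps^{-6}\log^3 n\log\alpha)$.
\end{abstract}

\section{Introduction}

A graph of arboricity $\alpha$ can be oriented so that every vertex has at most $\alpha$ outgoing edges. Keeping such an orientation, up to a constant factor, while edges are inserted and deleted is a basic step in dynamic algorithms for adjacency queries, matchings, colourings and dense subgraphs. Brodal and Fagerberg~\cite{BF} did so in $O(\alpha+\log n)$ amortised time and asked for a comparable worst-case guarantee. Their question is restated in~\cite{DNS} in essentially the following form.

\begin{question}\label{q}
Can constant out-degree be maintained in graphs of constant arboricity with $O(\log n)$ worst-case update time?
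\end{question}

The amortised bound has recently dropped far below $\log n$~\cite{HW,D,DENS}. The best worst-case bound for out-degree $O(\alpha)$ has remained the $O(\log^3 n\log\alpha)$ of Chekuri, Christiansen, Holm, van der Hoog, Quanrud, Rotenberg and Schwiegelshohn~\cite{C}; see~\cite[Table~1]{DENS}.

\subsection{Our Contribution}

Let $\alpha$ be the current arboricity and $m$ the current number of edges. Let $\ba$ be the largest arboricity among the current graph and the $m$ graphs before it. Then $\alpha\le\ba\le\alpha_{\max}$, where $\alpha_{\max}$ is the maximum over the whole update sequence. We maintain, deterministically and with worst-case update times:
\begin{enumerate}
\item out-degree $O(\ba)$ in time $O(\log n\log\log n/\log\log\log n)$;
\item out-degree $O(\ba+\log\log n)$ in time $O(\log n)$;
\item out-degree $(2+\eps)\alpha$ in time $O(\eps^{-4}\log^2 n\log\alpha)$.
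\end{enumerate}
All three orientations are explicit, so the update time also bounds the number of re-orientations. Table~\ref{tab} compares them with earlier work.

The second result gives out-degree $O(\alpha_{\max})$ in the time that Question~\ref{q} asks for whenever $\alpha_{\max}=\Omega(\log\log n)$. Previously this was known for $\alpha_{\max}=\Omega(\log n)$. For constant arboricity we do not settle the question: the first result misses it by a factor $\log\log n/\log\log\log n$. Also, the first two results react to a drop in arboricity only with the delay expressed by $\ba$. The third has no delay, and improves the $O(\alpha)$-orientation of~\cite{C} under the same hypotheses.

\subparagraph{Densest subgraph.}
The third algorithm also maintains a $(1+\eps)$-approximate densest subgraph. Its worst-case time equals the amortised time obtained in~\cite{C}.

\begin{table}[ht]
\centering\small
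\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|l}
\textbf{Guarantee} & \textbf{Worst-case time} & \textbf{Thm.} & \textbf{Previous worst case}\\\hline\hline
out-degree $O(\ba)$ & $O\big(\frac{\log n\log\log n}{\log\log\log n}\big)$ & \ref{thm:main} & $O(\alpha)$ in $O(\log^3 n\log\alpha)$ \cite{C}\\\hline
out-degree $O(\ba+\log\log n)$ & $O(\log n)$ & \ref{thm:main} & $O(\alpha_{\max}+\log n)$ in $O(\log n)$ \cite{BB}\\\hline
out-degree $(2+\eps)\alpha$ & $O(\eps^{-4}\log^2 n\log\alpha)$ & \ref{thm:adaptive} & $O(\eps^{-6}\log^3 n\log\alpha)$ \cite{C}\\\hline
density $(1+\eps)\rho$ & $O(\eps^{-4}\log^2 n\log\alpha)$ & \ref{thm:adaptive} & $O(\eps^{-6}\log^3 n\log\alpha)$ \cite{C}
\end{tabular}
\caption{Our results and the previous deterministic worst-case bounds.}\label{tab}
\end{table}

\subparagraph{Related work on dynamic orientations.}
The first worst-case bounds are due to Kopelowitz, Krauthgamer, Porat and Solomon~\cite{KKPS}, who keep a local condition on the out-degrees of neighbours. Sawlani and Wang~\cite{SW} and Chekuri et al.~\cite{C} impose such conditions on a graph with duplicated edges. Berglin and Brodal~\cite{BB} instead repeatedly flip the oldest out-edge of a vertex of maximum out-degree. Random walks give logarithmic bounds for forests, outerplanar graphs and some related classes~\cite{DNS}.

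In the amortised setting, Hiken and Wein~\cite{HW} obtained $O(\alpha\log\log n)$ flips per update. Dhulipala~\cite{D} removed the factor $\alpha$. Independently, Marques Domingues, Erman, Nguyen and Solomon~\cite{DENS} reached any fixed iterated logarithm. They also speed up the algorithm of~\cite{BB}, but its out-degree keeps a $\log n$ term. For densest subgraph, $O(\eps^{-5}\log n)$ amortised time is now known~\cite{DDGW}.

\section{Notation and overview of techniques}\label{sec:notation}

The graph is simple, has $n$ vertices and starts empty. An edge that is deleted and inserted again counts as a new edge. The density of a vertex set $T$ is $\rho(T)=|E(T)|/|T|$, and $\rho\le\alpha$ is its maximum. We write $z^+=\max\{z,0\}$, and $\log\alpha$ stands for $\log(2+\alpha)$. We work on a word RAM and locate edges with a balanced search tree, in $O(\log n)$ time per update.

As in~\cite{SW,C}, every edge $e$ consists of $b$ \emph{units}, of which the endpoint $v$ holds $x(e,v)$. The \emph{load} of $v$ is $d(v)=\sum_e x(e,v)$. We direct each edge away from an endpoint holding at least half of its units, so the out-degree of $v$ is at most $2d(v)/b$.

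We use one external result, and only in the analysis.

\begin{lemma}[{Dhulipala \cite[Proposition 3]{D}}]\label{lem:offline}
There is $\sigma=O(\log\log n)$ with the following property. For every sequence of $U$ updates that starts from the empty graph and keeps the arboricity at most $\alpha$, the successive graphs have orientations of out-degree at most $4\alpha$ with at most $\sigma U$ flips in total. Choosing the direction of a new edge is not a flip.
\end{lemma}

\paragraph{Previous work.}
To remove the additive $\log n$ from the out-degree, one takes $b\approx\log n$. Under a local condition, each of the $b$ units of an update may then travel across $\log n$ edges. The analysis of~\cite{BB} runs into the same product. It compares the orientation with an offline one, from which a single vertex may differ in $\Theta(\alpha b)$ units, and it needs $\Theta(\log n)$ flips per unit to make up for this.

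\paragraph{Our key idea.}
We keep the greedy rule of~\cite{BB}, but a vertex cycles through its \emph{edges} and moves one unit along each, however many it holds there. This resembles a rotor-router walk~\cite{PDDK}. A unit sent to a much busier neighbour is soon sent back, so units cannot keep circulating through a few hubs. We prove that only $O(\alpha)$ moves per vertex are wasted, rather than $O(\alpha b)$. The proof samples the load of each vertex once per cycle, and gives weight $1/i$ to the $i$-th sample \emph{from the end}. A cup-game argument in the style of Dietz and Sleator~\cite{DS} then bounds the maximum load.

\subsection{Parameterisation of the Algorithm}

Each vertex $v$ keeps the edges with $x(e,v)>0$ in a first-in first-out queue $Q_v$. An inserted edge gives all $b$ units to either endpoint and joins the back of its queue. A deleted edge leaves both queues, and its units vanish. A \emph{step at $v$} does the following.
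\begin{enumerate}
\item Remove the first edge $e=vw$ from $Q_v$, and move one unit of $e$ from $v$ to $w$.
\item If $x(e,v)>0$, append $e$ to $Q_v$. If $e$ is not in $Q_w$, append it to $Q_w$.
\end{enumerate}
We say that $v$ \emph{pushes} $e$. The parameters are $b\le\lceil\log n\rceil$ and a number $K$; each update will be followed by $Kb$ steps. Put $H=\sum_{i=1}^b 1/i=O(\log\log n)$.

\section{A Structural Theorem}\label{sec:struct}

A \emph{period} is any sequence of updates and steps, starting from any state. The subscript $0$ refers to its initial state. We show that many steps at heavily loaded vertices must involve many distinct vertices. In this section $\alpha$ is an upper bound on the arboricity throughout the period.

\begin{theorem}\label{thm:struct}
Consider a period with $U$ updates and $N$ steps. Suppose that every step is taken at a vertex of load greater than an integer $\theta\ge40\alpha b$. Let $S$ be the set of vertices that take a step, and let $X=\sum_v(d_0(v)-\theta)^+$. Then, for an absolute constant $C$,
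\[
N\le C\big(\alpha|S|+HX+(H+\sigma)\,bU\big).
\]
\end{theorem}

\paragraph{Rounds.}
Divide the steps of each $v\in S$ into consecutive \emph{rounds}. A round begins with a step at $v$, and ends when every edge that was in $Q_v$ just before this step has been pushed by $v$ or deleted. The last round may be unfinished. As $Q_v$ is first-in first-out, a round pushes only those edges, and each of them at most once.

Let $r_v$ be the number of rounds of $v$, with $r_v=0$ for $v\notin S$, and put
\[
c_v=\min\{r_v,b\},\qquad k_v=\lfloor c_v/2\rfloor,\qquad R=\sum_v c_v,\qquad Z=H(X+bU).
\]
Number the rounds \emph{backwards}, so that round $1$ is the last. Let $t(v,i)$ be the moment just before round $i$ of $v$ begins. For an edge $e=uv$, with $x=0$ while $e$ is absent, define
\[
y_{e,v}(t)=x_0(e,v)-x_t(e,v),\qquad
D(e)=\sum_{w\in\{u,v\}}\ \sum_{i=1}^{c_w}\frac{y_{e,w}(t(w,i))}{i},
\]
\[
\mu(e)=\min\{c_u,c_v\},\qquad
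g(e)=\sum_{w\in\{u,v\}}\min\{x_0(e,w),k_w\}.
\]
Call $e$ \emph{stable} if it is present throughout the period. At most $U$ edges are not stable. The stable edges have an orientation of out-degree at most $\alpha$. Charging each edge to its tail gives
\begin{equation}\label{eq:mu}
\sum_{e\text{ stable}}\mu(e)\le\alpha R .
\end{equation}

\begin{lemma}\label{lem:edge}
Every stable edge satisfies $D(e)\ge g(e)/2-4\mu(e)$.
\end{lemma}

\begin{proof}
Let $e=uv$ with $c_v\ge c_u=\mu$, and write $y=y_{e,v}=-y_{e,u}$. Thus $y(t)$ is the number of pushes of $e$ by $v$ before time $t$, minus the number by $u$.

\emph{Indices $i\le\mu$.} The two terms with index $i$ add up to $\big(y(t(v,i))-y(t(u,i))\big)/i$. If $t(v,i)$ comes first, then $y$ rises by at most $i$ afterwards, since $v$ has only $i$ rounds left. If $t(u,i)$ comes first, then $y$ falls by at most $i$ afterwards. In both cases the two terms add up to at least $-1$. These indices therefore contribute at least $-\mu$.

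The remaining terms are $z_i/i$ for $\mu<i\le c_v$, where $z_i=y(t(v,i))$. If there are any, then $\mu<b$, so $r_u=\mu$ and $u$ pushes $e$ at most $\mu$ times in the whole period.

\emph{Negative terms.} Each is at least $-\mu/i\ge-1$. If $z_i<0$, then $v$ holds a unit of $e$ when round $i$ begins, so $v$ pushes $e$ in that round provided the round finishes. Suppose that $p\ge1$ indices have $z_i<0$. When the latest of these rounds begins, $v$ has pushed $e$ at least $p-1$ times, so $p-1-\mu<0$. Hence $p\le\mu$, and the negative terms contribute at least $-\mu$.

\emph{Positive terms.} Let $k=k_v$ and $a=\min\{x_0(e,v),k\}$. We claim that the positive terms contribute at least $a/2-\mu$. This is trivial if $a/2\le\mu$, so assume $\mu<a/2\le k/2$. Consider an index with $k/2<i\le k$. Before $t(v,i)$, the vertex $v$ has finished $r_v-i\ge k$ rounds. Either it pushed $e$ in all of them, or at some point it held no unit of $e$ and so had pushed $e$ at least $x_0(e,v)$ times. Hence $z_i\ge a-\mu$. The reciprocals of these indices sum to at least $1/2$, which proves the claim.

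Altogether $D(e)\ge a/2-3\mu$. Finally, $g(e)\le a+k_u\le a+\mu$.
\end{proof}

Let $\Gamma$ be the sum of $g(e)$ over the stable edges.

\begin{lemma}\label{lem:rounds}
Both $\alpha R$ and $\Gamma$ are $O(\alpha|S|+Z)$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{v\in S}(\theta-d_0(v))^+$. Every round begins at load greater than $\theta$. Grouping the terms by vertex, we get
\[
\sum_e D(e)=\sum_{v\in S}\sum_{i=1}^{c_v}\frac{d_0(v)-d_{t(v,i)}(v)}{i}
\le\sum_{v\in S}(d_0(v)-\theta)\sum_{i=1}^{c_v}\frac1i\le HX-Y .
\]
An edge that is not stable has $D(e)\ge-2bH$. With Lemma~\ref{lem:edge} and~\eqref{eq:mu}, this yields
\begin{equation}\label{eq:upper}
\Gamma+2Y\le 8\alpha R+4Z .
\end{equation}
For a lower bound on $\Gamma$, note that $\min\{x_0(e,v),k_v\}\ge x_0(e,v)k_v/b$, because both numbers are at most $b$. At most $bU$ initial units lie on edges that are not stable. Hence
\[
\Gamma\ge\sum_{v\in S}\frac{k_v}{b}\,d_0(v)-bU\ge\frac\theta b\sum_{v\in S}k_v-Y-bU\ge20\alpha(R-|S|)-Y-Z .
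\]
Together with~\eqref{eq:upper}, this gives $12\alpha R\le20\alpha|S|+5Z$. The bound on $\Gamma$ now follows from~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
A vertex of $S$ has load at least $\theta$ after its last step, and later loses units only through deletions. Thus
\begin{equation}\label{eq:stay}
(\text{final load of }S)+(\text{units deleted from }S)\ge\theta|S| .
\end{equation}
Let $W=\{v:r_v>b\}$. We count three kinds of steps.

\subparagraph{Steps that leave $S$.}
No step moves a unit into $S$ from outside. By~\eqref{eq:stay}, at most $X+bU$ steps move a unit out of $S$.

\subparagraph{Steps on edges inside $S$ but not inside $W$.}
Let $e=uv$ with $r_u\le r_v$. Then $1\le r_u=\mu(e)\le b$, and $u$ pushes $e$ at most $\mu(e)$ times. If $e$ is stable, then $v$ pushes it at most
\[
\min\{r_v,\,x_0(e,v)+\mu(e)\}\le\min\{c_v,x_0(e,v)\}+\mu(e)\le2g(e)+1+\mu(e)
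\]
times. If $e$ is not stable, then $v$ pushes it at most $2b$ times. By~\eqref{eq:mu}, there are at most $2\Gamma+3\alpha R+3bU$ steps of this kind.

\subparagraph{Steps on edges inside $W$.}
Here we compare with a reference orientation, following~\cite{BF}. The initial edges get a fixed orientation of out-degree $\alpha$. The edges inserted during the period are oriented by Lemma~\ref{lem:offline}. The reference thus has out-degree at most $5\alpha$, and at most $\sigma U$ flips.

Let $\Phi$ count the units of edges inside $W$ that are held by the head in the reference. Initially $\Phi\le b\alpha|W|\le\alpha R$. Insertions and flips raise $\Phi$ by at most $(1+\sigma)bU$ in total. A push by the head lowers $\Phi$ by one, and a push by the tail raises it by one. So if $N'$ of these steps are pushes by the tail, then there are at most $2N'+\alpha R+(1+\sigma)bU$ steps of this kind.

In one round, $v$ pushes as the tail at most $5\alpha$ edges, apart from edges that the reference flips during the round. Hence $N'\le5\alpha\sum_{v\in W}r_v+\sigma U$. On the other hand, every round begins with more than $\theta/b\ge40\alpha$ edges in the queue, and a deletion shortens at most two rounds. Hence $40\alpha\sum_{v\in W}(r_v-1)\le N+2U$. Since $r_v\le2(r_v-1)$ on $W$, we obtain $N'\le(N+2U)/4+\sigma U$.

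\medskip
Adding the three counts gives $N\le N/2+O(\Gamma+\alpha R+Z+\sigma bU)$. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\section{A Simple Greedy Algorithm}\label{sec:greedy}

Fix an integer $K=\Theta(\log\log n)$ with $K\ge5C(H+\sigma)$ for all admissible $b$. The whole algorithm is:
\begin{quote}
After each update, repeat $Kb$ times: take a step at a vertex of maximum load.
\end{quote}
If the graph has no edges, the steps do nothing and count as steps at load $0$.

We keep the vertices in a sorted linked list of non-empty buckets, one for each load. A load changes by one in $O(1)$ time, and an update makes $b$ such changes. Each step re-orients at most one edge. The worst-case update time is therefore $O(Kb+\log n)$.

\begin{lemma}\label{lem:load}
For every $\gamma\ge2$, the maximum load at the end of an update is
\[
O\big(\ba b+(1+\gamma\ba/K)\lceil\log_\gamma n\rceil\big).
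\]
\end{lemma}

\begin{proof}
Assume $m\ge1$. Let $M(\theta)=\sum_v(d(v)-\theta)^+$ be the current excess over $\theta$, and put $\theta_0=40\ba b$ and $s=\lceil6C\gamma\ba/K\rceil$. We show that for integers $\theta\ge\theta_0$,
\begin{equation}\label{eq:growth}
M(\theta)\ge2\quad\Longrightarrow\quad M(\theta-s)\ge\gamma M(\theta).
\end{equation}

Let $P$ be the longest suffix of the execution in which every step is taken at load greater than $\theta$. Define $U$, $N$, $S$ and $X$ for $P$ as in Theorem~\ref{thm:struct}. Either $P$ is the whole execution, or it follows a step taken when the maximum load was at most $\theta$. In both cases $X\le1$. The steps of $P$ do not increase the excess over $\theta$, so $M(\theta)\le1+bU$. In particular $U\ge1$. Every update in $P$ is followed by its $Kb$ steps, so $N\ge KbU$.

We first check that $U<m$. Otherwise, apply Theorem~\ref{thm:struct} with the bound $\ba$ to the last $m$ updates and their steps. This period starts with at most $2m$ edges, so its initial excess is at most $2bm$. By~\eqref{eq:stay}, at most $2bm/\theta\le m/\ba$ vertices take a step in it. The theorem gives $Kbm\le4C(H+\sigma)bm$, contrary to the choice of $K$.

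So the arboricity is at most $\ba$ throughout $P$. As $X\le bU$, Theorem~\ref{thm:struct} gives
\[
KbU\le C\ba|S|+2C(H+\sigma)bU\le C\ba|S|+KbU/2 .
\]
Thus $s|S|\ge3\gamma bU$. Using~\eqref{eq:stay} once more,
\[
M(\theta-s)\ge\sum_{v\in S}(d(v)-\theta+s)\ge s|S|-bU\ge2\gamma bU\ge\gamma M(\theta).
\]
This proves~\eqref{eq:growth}. Since $M(\theta_0)\le bm$, induction gives $M(\theta_0+js)\le\max\{1,bm/\gamma^j\}$ for all $j\ge0$. Hence no load exceeds $\theta_0+s\lceil\log_\gamma(bm)\rceil+1$.
\end{proof}

\begin{theorem}\label{thm:main}
An orientation of a fully dynamic graph can be maintained deterministically, with no prior bound on the arboricity, with either of the following guarantees:
\begin{itemize}
\item out-degree $O(\ba)$ and worst-case update time $O(\log n\log\log n/\log\log\log n)$;
\item out-degree $O(\ba+\log\log n)$ and worst-case update time $O(\log n)$.
\end{itemize}
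\end{theorem}

\begin{proof}
The out-degree is at most $2/b$ times the maximum load, and the update time is $O(Kb+\log n)$. For the first guarantee, take $b=\lceil\log n/\log K\rceil$ and apply Lemma~\ref{lem:load} with $\gamma=K$. For the second, take $b=\lceil(\log n)/K\rceil$ and $\gamma=2$.
\end{proof}

\section{Obtaining Adaptive $(1+\eps)$ Approximations}\label{sec:adaptive}

The greedy algorithm may spend all its steps on a small dense subgraph, which is why its guarantee involves $\ba$. To follow the current graph exactly, we use the multiplicative local condition of~\cite{C}, and round-robin checks as in~\cite{SW,C}. In~\cite{C}, a vertex checks all edges on which it holds a unit, and this costs $\Theta(\eps^{-2}\log n)$ per move. We let it check only the edges on which it holds a majority, and the other endpoint finds them in buckets. A move then costs $O(1)$.

Let $0<\lambda\le1$ and $b=\lceil4/\lambda\rceil$. Updates add or remove one unit at a time, so one edge may temporarily have fewer than $b$ units. An edge is stored while it has at least one. In this section $d(v)$ is the \emph{settled} load. It differs from the number of units at $v$ only at the one vertex where a change of $\pm1$ is pending. Put $h(v)=d(v)+b$, and call $\ell(v)=\lfloor\log_{1+\lambda}h(v)\rfloor$ the \emph{level} of $v$. Levels are tracked with a precomputed table of thresholds.

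The \emph{owner} of an edge holds at least half of its units. Ownership changes only when the other endpoint holds strictly more. We use two facts.
\begin{itemize}
\item[(F1)] A vertex $v$ owns at most $2(d(v)+1)/b+1\le2h(v)/b$ edges.
\item[(F2)] Changing $h(v)$ by at most $2h(v)/b\le\lambda h(v)/2$ changes $\ell(v)$ by at most one.
\end{itemize}

Each edge carries a \emph{record} of its owner's level. We store for every vertex $v$:
\begin{enumerate}
\item[(a)] two queues $Q_v^+$ and $Q_v^-$, each containing the edges owned by $v$;
\item[(b)] in an array indexed by $j$, the list of the other edges at $v$ that have record $j$, and a second list of those among them on which $v$ holds a unit.
\end{enumerate}
When an edge gets a new owner, its record is set to that owner's level and it is appended to both of the owner's queues.

An edge $vw$ is \emph{usable} for $(v,+)$ if $v$ holds one of its units and $\ell(w)<\ell(v)$. It is usable for $(v,-)$ if $w$ holds one of its units and $\ell(w)>\ell(v)$. A pending change of sign $\tau$ at $v$ is handled by $\textsc{Settle}(v,\tau)$:
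\begin{enumerate}
\item Look for a usable edge $vw$. Try the first edge of $Q_v^\tau$. For $\tau=+$, also try the edges in (b) on which $v$ holds a unit and whose record is in $[\ell(v)-6,\ell(v)-2]$. For $\tau=-$, also try the edges in (b) whose record is in $[\ell(v)+2,\ell(v)+6]$.
\item If one is found, move one of its units from the higher endpoint to the lower one, and call $\textsc{Settle}(w,\tau)$.
\item Otherwise, set the record of the first edge of $Q_v^\tau$ (if any) to $\ell(v)$ and move it to the back of $Q_v^\tau$. Then change $d(v)$ by $\tau1$.
\end{enumerate}
An insertion $b$ times gives a unit to an endpoint of lowest level and settles it. A deletion $b$ times removes a unit from a highest endpoint that holds one, and settles the loss.

\begin{lemma}\label{lem:record}
Every record is within one of the owner's level.
\end{lemma}

\begin{proof}
Suppose the record is set when the owner has $h(v)=h$. By (F1), the edge is among the first $2h/b$ edges of both queues. Every change of $d(v)$ rotates the queue of its sign, and new edges join at the back. So at most $2h/b$ changes of each sign occur before the record is set again. Now apply (F2).
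\end{proof}

Hence every edge in the lists tried by $\textsc{Settle}$ is usable, and one call takes $O(1)$ time, excluding the recursion.

\begin{lemma}\label{lem:gap}
If $u$ holds a unit of $e=uv$, then $\ell(u)\le\ell(v)+5$.
\end{lemma}

\begin{proof}
Consider a first violation, and the maximal time interval ending there during which $u$ holds a unit of $e$ and the gap $\ell(u)-\ell(v)$ is at least $3$. A unit is never given to the strictly higher endpoint of its edge. So the interval begins with a change of level, and the gap is then exactly $3$. During the interval $x(e,u)$ cannot grow and $x(e,v)$ cannot shrink. Hence $e$ is owned first by $u$ and then by $v$, where either phase may be empty.

While $u$ owns $e$, Lemma~\ref{lem:record} puts $e$ in a list tried by $\textsc{Settle}(v,-)$, so $d(v)$ does not decrease. Also $e$ is usable for $(u,+)$, so $d(u)$ cannot increase once $e$ is first in $Q_u^+$. By (F1) and (F2), $\ell(u)$ stays at most one above its value at the start of the phase. The gap thus stays at most $4$.

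While $v$ owns $e$, the same argument shows that $d(u)$ does not increase and that $\ell(v)$ falls by at most one. The gap stays at most $5$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:adaptive}
For $0<\eps<1$, the following can be maintained deterministically in worst-case update time $O(\eps^{-4}\log^2 n\log\alpha)$:
\begin{itemize}
\item a number between $\rho$ and $(1+\eps)\rho$;
\item a vertex set of density at least $\rho/(1+\eps)$, which can be listed in time linear in its size;
\item an orientation of out-degree at most $(2+\eps)\rho\le(2+\eps)\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the claims with $O(\eps)$ in place of $\eps$, for $\eps\le1/4$; rescaling gives the theorem. Let $k=\lceil\log_{1+\eps}n\rceil$ and $\lambda=\eps/(10k+2)$, so that $(1+\lambda)^{5k+1}\le1+\eps$.

\subparagraph{Correctness.}
This is the level-set argument of~\cite{C}. Between updates, let $\Delta$ be the maximum load and $\ell^*$ the maximum level. If there is an edge, then $\Delta/b\ge\rho\ge1/2$. Let $T_i=\{v:\ell(v)\ge\ell^*-5i\}$. Some $i\le k$ satisfies $|T_{i+1}|\le(1+\eps)|T_i|$. Every $v\in T_i$ has $h(v)\ge(\Delta+b)/(1+\eps)$, that is, $d(v)\ge(\Delta-\eps b)/(1+\eps)$. By Lemma~\ref{lem:gap}, all these units lie on edges inside $T_{i+1}$. Therefore
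\[
\frac\Delta b\ \ge\ \rho\ \ge\ \rho(T_{i+1})\ \ge\ \frac{\Delta/b-\eps}{(1+\eps)^2}\ \ge\ \frac{1-2\eps}{(1+\eps)^2}\cdot\frac\Delta b .
\]
We output the number $\Delta/b$ and the set $T_{i+1}$, and direct each edge away from its owner.

\subparagraph{Time spent.}
Along a chain of calls to $\textsc{Settle}$ the level is strictly monotone. During an update no settled load exceeds the previous maximum by more than $b$, so all values $h(v)$ lie between $b$ and $O(b(1+\alpha))$. A chain thus has $O(\lambda^{-1}\log\alpha)$ calls, and the $b$ chains of an update cost $O(\lambda^{-2}\log\alpha)$. We keep the vertices sorted by load as in Section~\ref{sec:greedy}, and count the vertices on each level. Then $i$ is found in $O(k)$ time, and $T_{i+1}$ is a prefix of the sorted list.
\end{proof}

\section{Applications}

Both algorithms can be used in the reductions collected in~\cite[Sections 8.3 and 8.4]{C}, which go back to~\cite{KKPS,HNW}. Suppose that an explicit orientation of out-degree $\Delta$ is maintained in worst-case time $T$. These reductions give:
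\begin{itemize}
\item a partition of the edges into $2\Delta$ forests, with update time $O(T)$;
\item for a symmetric matrix $A$ supported on the graph and a vector $x$, updates to $A$ in time $O(T)$, and updates to $x$ and queries to entries of $Ax$ in time $O(\Delta)$.
\end{itemize}
Theorems~\ref{thm:main} and~\ref{thm:adaptive} now improve the $O(\log^3 n\log\alpha)$ bounds of~\cite{C} for these problems.

\begin{corollary}
A decomposition into $O(\ba)$ forests can be maintained deterministically in worst-case time $O(\log n\log\log n/\log\log\log n)$. One into $O(\alpha)$ forests can be maintained in worst-case time $O(\log^2 n\log\alpha)$. The same two bounds hold for updates to $A$, with updates to $x$ and queries to $Ax$ in time $O(\ba)$ and $O(\alpha)$, respectively.
\end{corollary}

\end{document}
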